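\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator\lk{lk}
\DeclareMathOperator\cost{cost}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\tb}{\tilde{\beta}}

\title{Manifolds with prescribed face numbers and Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The face numbers and the Betti numbers of a triangulated manifold satisfy
Macaulay-type inequalities due to Novik and Swartz. We prove a converse for
manifolds of large dimension $d-1$ with $O(d)$ vertices. If candidates for
$f_0,\ldots,f_r$ and $\beta_1,\ldots,\beta_r$ satisfy the inequalities with a
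margin of $(2r+5)d$ vertices, then they are realized exactly, both by a closed
combinatorial manifold and by one with boundary. The margin does not depend on
the Betti numbers. As an application, for all $r$ and $b$ and all large $d$,
the least number of vertices of a $(d-1)$-manifold with $\beta_r=b$ is
$(b^{1/(r+1)}+O(r))d$. Thus K\"uhnel's bound and its analog for manifolds with
boundary are asymptotically sharp in high dimensions, in every degree. Our main
tool is a thickening of an arbitrary complex of injective words on $N$ letters
to a manifold with $Nd+O(1)$ vertices.
\end{abstract}

\section{Introduction}

The subject of this paper is the existence of triangulated manifolds with given
face numbers and given homology. Many necessary conditions on these invariants
are known. Our concern is with sufficient ones.

The $g$-theorem for simplicial polytopes consists of Stanley's inequalities
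\cite{Stanley} and the construction of Billera and Lee \cite{BL}. The first half
has been carried much further. Novik and Swartz \cite{NS-socles} proved
Macaulay-type inequalities that tie the face numbers of a manifold to its Betti
numbers. Murai \cite{Murai-15} deduced from the Lefschetz property of vertex
links (on which see \cite{Adiprasito,PP}) the bound
\begin{equation}\label{eq:Kuhnel}
\binom{d+1}{r+1}\tb_r\le\binom{n-d-1+r}{r+1},\qquad r\le\lfloor d/2\rfloor-1,
\end{equation}
conjectured by K\"uhnel \cite[Conjecture 18]{Lutz} for closed $(d-1)$-manifolds
with $n$ vertices. Novik and Swartz \cite{NS-bdry} then obtained $g$-theorems and
K\"uhnel-type bounds for manifolds with boundary.

Much less is known about the second half. Novik and Swartz asked whether their
inequalities are the only restrictions \cite[Problem 7.10]{NS-socles}. Taken
literally, they are not, even for Buchsbaum complexes
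\cite[Section 4]{Murai-09}, although the analogous question for Buchsbaum
simplicial posets has a positive answer \cite{BK}. For $r=1$, equality in
\eqref{eq:Kuhnel} is attained by the manifolds of K\"uhnel \cite{Kuhnel} and of
Datta and Singh \cite{DS}. For general $r$, Klee and Novik \cite{KN}
triangulated $S^r\times S^{d-1-r}$ with $2d+2$ vertices. A connected sum of $b$
copies of their manifold has about $bd$ vertices, whereas \eqref{eq:Kuhnel}
requires only about $b^{1/(r+1)}d$. We show that in high dimensions the
inequalities give the correct answer, up to an additive error that is
independent of the Betti numbers.

Our starting point is an idea of Klee and Novik, who encode facets by long words
in two letters with few changes of letter. With three or more letters such words
no longer form a manifold, since a ridge may lie in many facets. We repair this
by a parity rule, which costs two additional vertices per letter and produces a
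shellable ball for each injective word. These balls fit together like the blocks
of a disk bundle. We then extend the bundle over a regular neighborhood of its
base, using a number of new vertices that does not grow with the dimension.

The paper is organized as follows. Section 2 collects background material.
Section 3 develops systems of balls that we call block systems. In Section 4 we
use them to thicken complexes of injective words, Theorem \ref{thm:thickening}.
Section 5 contains our main result, a converse to the Novik--Swartz
inequalities, Theorem \ref{thm:main}. In Section 6 we estimate the least number
of vertices needed for a given sequence of Betti numbers, Theorem
\ref{thm:vertices}, and deduce that the K\"uhnel-type bounds are asymptotically
sharp, Corollary \ref{cor:sharp}. These results fall short of a complete
characterization. They concern a fixed number of initial face numbers, they
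require $d$ to be large in terms of $n/d$, and they give no new cases of
equality in \eqref{eq:Kuhnel}.

\section{Preliminaries}

Here we fix notation and state the known results that we use. Our reference for
PL topology is \cite{RS}.

\subsection{Simplicial complexes, simplicial posets, and words}

All complexes are finite. We write $\lk_\Delta F$ for the link of a face $F$,
$\cost_\Delta z$ for the subcomplex of faces that do not contain the vertex $z$,
and $\ast$ for the join. Balls, spheres, and homeomorphisms are always PL, and
$\{\emptyset\}$ is the $(-1)$-sphere. A {\em combinatorial $(d-1)$-manifold} is
a simplicial complex whose vertex links are $(d-2)$-balls or $(d-2)$-spheres. A
nonempty face lies in the boundary exactly when its link is a ball. The join of
two spheres is a sphere, and the join of a ball with a ball or a sphere is a
ball. The first two parts of the next lemma can be found in
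\cite[Chapters 1 and 3]{RS}, and the third is due to Danaraj and Klee \cite{DK}.

\begin{lemma}\label{lem:PL} Let $Q$ and $Q'$ be $m$-balls.
\begin{enumerate}
\item If $D\subseteq\partial Q$ and $D'\subseteq\partial Q'$ are both
$(m-1)$-balls, or are both the entire boundary, then every homeomorphism
$D\to D'$ extends to a homeomorphism $Q\to Q'$.
\item If $Q\cap Q'$ is an $(m-1)$-ball that lies in $\partial Q$ and in
$\partial Q'$, then $Q\cup Q'$ is an $m$-ball.
\item A pure shellable complex in which every ridge lies in at most two facets,
and some ridge lies in only one, is a ball.
\end{enumerate}
\end{lemma}

A {\em simplicial poset} $S$ is a poset with a least element, the empty cell, in
which all lower intervals are Boolean. We identify $S$ with the corresponding
regular cell complex. Its cells are simplices, but two cells may have the same
vertices. The link $\lk_S\sigma$ is the simplicial poset of all
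$\tau\ge\sigma$. We denote by $\tau/\sigma$ the closed cell of this link that
corresponds to $\tau$; it has dimension $\dim\tau-\dim\sigma-1$. If $x$ is a
vertex of $\sigma$, then $\sigma-x$ is the opposite face. A subcomplex $X$ of
$S$ is {\em full} if it contains every cell whose vertices all lie in $X$.

A word is {\em injective} if its letters are distinct. We write $u\le w$ if $u$
is obtained from $w$ by deleting letters, and call $u$ a {\em subword} of $w$. A
{\em complex of injective words} (see Farmer \cite{Farmer}) is a finite nonempty
set $X$ of nonempty injective words that is closed under taking nonempty
subwords. With the empty word adjoined, it is a simplicial poset in which words
of length $k$ are $(k-1)$-cells. For instance, $\{A,B,AB,BA\}$ is a circle. Let
$c_k(X)$ be the number of words of length $k$ in $X$, and put $c_0(X)=1$.

\subsection{Face numbers and Macaulay-type inequalities}

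Let $\Delta$ be a $(d-1)$-dimensional simplicial complex with $f_i$ faces of
dimension $i$ and with reduced Betti numbers $\tb_i$ over a fixed field. For
$0\le i<d$, set
\[
h_i=\sum_{j=0}^i(-1)^{i-j}\binom{d-j}{i-j}f_{j-1},\qquad
h''_i=h_i-\binom di\sum_{j=1}^i(-1)^{i-j}\tb_{j-1}.
\]
(The number $h''_i$ is denoted by $\bar h''_i$ in \cite{NS-bdry}.) Once
$\tb_0,\ldots,\tb_r$ are known, prescribing $h''_1,\ldots,h''_{r+1}$ is the same
as prescribing $f_0,\ldots,f_r$. If $\Delta$ is connected, then $h''_1=f_0-d$.

We denote Macaulay's function by $a^{\langle i\rangle}$. All we need to know
about it is that it is nondecreasing and that
$\binom{m+i-1}{i}^{\langle i\rangle}=\binom{m+i}{i+1}$. An integer sequence
$(1,g_1,g_2,\ldots)$ is an {\em $M$-vector} if its entries are nonnegative and
$g_{i+1}\le g_i^{\langle i\rangle}$ for $i\ge1$.

\begin{theorem}\label{thm:known}\
\begin{enumerate}
\item {\rm\cite{BL}} For every $M$-vector $(1,g_1,\ldots,g_{\lfloor d/2\rfloor})$,
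there is a simplicial $d$-polytope whose boundary satisfies $h_i-h_{i-1}=g_i$
for $1\le i\le d/2$.
\item {\rm\cite[Theorems 3.5 and 4.3]{NS-socles}} A triangulated
$(d-1)$-manifold, with or without boundary, satisfies $h''_i\ge0$ for $i<d$, and
\[
h''_{i+1}+\binom d{i+1}\tb_i\le (h''_i)^{\langle i\rangle}
\qquad\mbox{for }1\le i\le d-2.
\]
\end{enumerate}
\end{theorem}

To put all of these inequalities on the scale of the number of vertices, define
\[ \|a\|_i:=(i!\,a)^{1/i}. \]
If $m=\lceil\|a\|_i\rceil$, then $a\le\binom{m+i-1}{i}$, and so
$a^{\langle i\rangle}\le\binom{m+i}{i+1}\le(m+i)^{i+1}/(i+1)!$. Part 2 of the
theorem therefore gives
\begin{equation}\label{eq:necessary}
\left\|h''_{i+1}+\binom d{i+1}\tb_i\right\|_{i+1}\le\|h''_i\|_i+i+1.
\end{equation}

\section{Block systems}

The following notion is a simplicial variant of the block bundles of PL
topology. Its point is that it lets us keep track of vertices.

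\begin{definition}
Let $S$ be a simplicial poset, let $P$ be an upward closed set of nonempty cells
of $S$, and let $L\ge1$. An {\em $L$-block system over $P$} is a family
$(B_\sigma)_{\sigma\in P}$ of simplicial complexes with the following
properties.
\begin{enumerate}
\item[(B1)] $B_\sigma$ is a ball of dimension $L+\dim\sigma$.
\item[(B2)] If $\sigma<\tau$, then $B_\sigma\subseteq\partial B_\tau$.
\item[(B3)] For each nonempty face $F$ of $B:=\bigcup_\sigma B_\sigma$, there is
a least $\sigma$ with $F\in B_\sigma$. It is called the {\em carrier} of $F$.
\end{enumerate}
If $P$ consists of all nonempty cells, we speak of a block system over $S$.
\end{definition}

We put $B_\sigma=\{\emptyset\}$ for $\sigma\notin P$. By (B3), if $\sigma$ and
$\sigma'$ are faces of one cell, then $B_\sigma\cap B_{\sigma'}$ is the block of
$\sigma\cap\sigma'$. Our first lemma describes the topology of $B$.

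\begin{lemma}\label{lem:links}
Let $(B_\sigma)$ be a block system over $P\subseteq S$.
\begin{enumerate}
\item $B$ is homotopy equivalent to the order complex of $P$.
\item Let $F$ have carrier $\sigma$, and put $K_\tau=\lk_{B_\tau}F$ for
$\tau\ge\sigma$. There is a homeomorphism $\lk_BF\to K_\sigma\ast\lk_S\sigma$
that takes each $K_\tau$ onto $K_\sigma\ast(\tau/\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The carrier is an order-preserving map from the poset of nonempty faces of $B$
to $P$. The preimage of $P_{\le\sigma}$ is the face poset of the ball
$B_\sigma$. Part 1 thus follows from Quillen's fiber lemma
\cite[Proposition 1.6]{Quillen}.

For part 2, we start with the identity on $K_\sigma$ and extend it over the
complexes $K_\tau$ in order of increasing dimension. Let $\tau>\sigma$. By (B1)
and (B2), $K_\tau$ is a ball of the same dimension as the ball
$K_\sigma\ast(\tau/\sigma)$. By (B3), it meets the complexes already treated in
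$D=\bigcup_{\sigma\le\tau'<\tau}K_{\tau'}$, and by (B2),
$D\subseteq\partial K_\tau$. The map constructed so far takes $D$ onto
$K_\sigma\ast\partial(\tau/\sigma)$, which is the intersection of
$K_\sigma\ast(\tau/\sigma)$ with the current image. If $K_\sigma$ is a ball,
then $D$ and its image are full-dimensional balls in the respective boundaries.
If $K_\sigma$ is a sphere, then they are full-dimensional spheres in these
boundaries, and hence are equal to them. In both cases Lemma \ref{lem:PL}(1)
provides the extension.
\end{proof}

Next we show how to trade a vertex that is shared by many blocks for vertices
that remember their carriers. Let $(B_\sigma)$ be a block system over a simplex.
Let $z$ be a vertex whose carrier is a vertex $A$ of that simplex, and assume
that $z\in\partial B_A$. For each $\sigma\ge A$, take a new vertex $z_\sigma$
and define recursively
\begin{equation}\label{eq:split}
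K_\sigma=\lk_{B_\sigma}z,\qquad
C_\sigma=z_\sigma\ast\Big(K_\sigma\cup\bigcup_{A\le\tau<\sigma}C_\tau\Big),\qquad
B'_\sigma=(\cost_{B_\sigma}z)\cup C_\sigma.
\end{equation}
For all other $\sigma$, let $B'_\sigma=B_\sigma$. We say that $(B'_\sigma)$ is
obtained by {\em splitting} $z$.

\begin{lemma}\label{lem:split}
The family $(B'_\sigma)$ is a block system. A set that contains neither $z$ nor
a new vertex is a face of $B'_\sigma$ (of $\partial B'_\sigma$) if and only if
it is a face of $B_\sigma$ (of $\partial B_\sigma$). A face that contains a new
vertex contains $z_\sigma$, where $\sigma$ is the carrier of that face.
\end{lemma}

\begin{proof}
The faces of $C_\sigma$ without new vertices are those of $K_\sigma$. The other
faces are the sets $\{z_{\tau_0},\ldots,z_{\tau_j}\}\cup G$ with
$A\le\tau_0<\cdots<\tau_j\le\sigma$ and $G\in K_{\tau_0}$. Such a face has
carrier $\tau_j$. This gives (B3) and the last assertion. It also shows that
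$C_\tau\cap C_{\tau'}=C_{\tau\cap\tau'}$, and that
$K_\sigma\cap C_\tau=K_\tau$ for $\tau\le\sigma$.

We now construct, by induction, compatible homeomorphisms
$C_\sigma\to z\ast K_\sigma$ that are the identity on $K_\sigma$. For
$\sigma=A$, send $z_A$ to $z$. Let $\sigma>A$. Since $K_A$ is a ball, Lemma
\ref{lem:links}(2) shows that
$U=\bigcup_{A\le\tau<\sigma}K_\tau\cong K_A\ast\partial(\sigma/A)$ is a
full-dimensional ball in $\partial K_\sigma$. By Lemma \ref{lem:PL}(2),
$K_\sigma\cup(z\ast U)$ is then a full-dimensional ball in
$\partial(z\ast K_\sigma)$. The maps already constructed, together with the
identity on $K_\sigma$, form a homeomorphism from the base of the cone
$C_\sigma$ onto this ball. Hence $C_\sigma$ is a ball, and the homeomorphism
extends to it by Lemma \ref{lem:PL}(1).

Extending these maps by the identity on $\cost_{B_\sigma}z$ gives compatible
homeomorphisms $B'_\sigma\to B_\sigma$. The remaining assertions follow.
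\end{proof}

The last lemma of this section enlarges the base of a block system.

\begin{lemma}\label{lem:extend}
Let $X$ be a full subcomplex of a simplicial poset $S$, and let $P$ be the set
of cells of $S$ that have a vertex in $X$. Every $L$-block system over $X$
extends to an $L$-block system over $P$ with exactly $|P\setminus X|$ additional
vertices.
\end{lemma}

\begin{proof}
For $\sigma\in P\setminus X$, in order of increasing dimension, take a new
vertex $v_\sigma$ and put
\[ B_\sigma=v_\sigma\ast\bigcup_{\tau<\sigma}B_\tau. \]
A face without new vertices keeps its carrier. The new vertices of any other
face are indexed by a chain, and the top of that chain is the carrier. Thus (B3)
holds. To obtain (B1) and (B2), it is enough to show that the base of the above
cone is a ball of dimension $L+\dim\sigma-1$. In doing so we may assume (B1) and
(B2) for all cells of smaller dimension.

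Since $X$ is full, $\sigma$ has a vertex $x\notin X$. We claim that if
$\tau\le\sigma$ belongs to $P$, and $J$ is a set of vertices of $\tau$ that
contains $x$, then
\[ U(\tau,J):=\bigcup_{y\in J}B_{\tau-y} \]
is a ball of dimension $L+\dim\tau-1$. We use induction on $|J|$. For $J=\{x\}$
the claim holds because $\tau-x\in P$. Otherwise choose $y\in J\setminus\{x\}$
and put $J'=J\setminus\{y\}$. If $\tau-y\notin P$, then $U(\tau,J)=U(\tau,J')$.
If $\tau-y\in P$, then
\[ B_{\tau-y}\cap U(\tau,J')=U(\tau-y,J'). \]
By induction this is a ball of dimension $L+\dim\tau-2$, and it lies in
$\partial B_{\tau-y}$. For dimension reasons, each of its facets has carrier
$\tau-y-y'$ for some $y'\in J'$. Among the blocks that make up $U(\tau,J')$,
such a facet belongs only to $B_{\tau-y'}$, and there it is a boundary ridge. So
the intersection also lies in $\partial U(\tau,J')$, and Lemma \ref{lem:PL}(2)
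proves the claim. Taking $\tau=\sigma$ and letting $J$ be its vertex set
finishes the proof.
\end{proof}

\section{Thickening complexes of injective words}

The goal of this section is the following construction. Its implied constants
depend on $X$ and $i$, but not on $d$.

\begin{theorem}\label{thm:thickening}
Let $X$ be a complex of injective words of length at most $s$. For all
sufficiently large $d$, there exist
\begin{enumerate}
\item a combinatorial $(d-1)$-manifold with nonempty boundary that is homotopy
equivalent to $X$, and
\item a closed combinatorial $(d-1)$-manifold whose integral homology agrees
with that of $X$ in degrees at most $d-s-1$,
\end{enumerate}
both of which satisfy, for each fixed $i\ge1$,
\begin{equation}\label{eq:h}
h_i=\Big(\sum_{k=0}^i(-1)^{i-k}c_k(X)\Big)\frac{d^i}{i!}+O(d^{i-1}).
\end{equation}
In particular, if $X$ has $N$ letters, then they have $Nd+O(1)$ vertices.
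\end{theorem}

The proof requires several lemmas. Fix $L\ge1$, and write
$[L]=\{1,\ldots,L\}$. To each letter $A$ we assign {\em primary} vertices
$(A,t)$, one for each {\em position} $t\in[L]$, and two further vertices
$z_A^\epsilon$, $\epsilon\in\Z/2\Z$.

\begin{definition}
Let $w=A_1\cdots A_k$ be an injective word. For a weakly increasing map
$\phi:[L]\to[k]$, let $p_j(\phi)$ be the number of positions $t$ with
$\phi(t)\le j$. Given also $\epsilon\in(\Z/2\Z)^k$, call $j\in[k]$ {\em reversed}
if $\epsilon_j\not\equiv p_j(\phi)\pmod2$. The pair $(\phi,\epsilon)$ is
{\em admissible} if every reversed index lies in the image of $\phi$. Let $T_w$
be the simplicial complex whose facets are the sets
\[
F(\phi,\epsilon)=\{(A_{\phi(t)},t)\mid t\in[L]\}\cup
\{z_{A_j}^{\epsilon_j}\mid j\in[k]\},\qquad(\phi,\epsilon)\mbox{ admissible}.
\]
\end{definition}

In other words, a letter may be skipped, but then its $z$-vertex must record the
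parity of the place where it was skipped.

\begin{lemma}\label{lem:ball}
If $w$ has length $k$, then $T_w$ is a ball of dimension $L+k-1$.
\end{lemma}

\begin{proof}
If $k=1$, then $T_w$ is the suspension of a simplex. For $k\ge2$ we verify the
hypotheses of Lemma \ref{lem:PL}(3).

A ridge obtained by removing a $z$-vertex lies in at most two facets. It lies in
only one if $\phi$ is identically $1$ and the removed vertex belongs to $A_k$.
Suppose that a ridge obtained by removing the vertex in position $t$ lies in
three facets. These have the same $\epsilon$, and their maps agree away from $t$
and take values $a<b<c$ at $t$. Neither the first map nor the third has $b$ in
its image. The first has $p_b=t$, while the third has $p_b=t-1$. Hence one of
the two pairs is not admissible, a contradiction.

It remains to find a shelling. Order the facets lexicographically by $\phi$,
then by the number of reversed indices, and break the remaining ties
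arbitrarily. For $F=F(\phi,\epsilon)$, let $R(F)\subseteq F$ consist of
\begin{itemize}
\item the vertices $z_{A_j}^{\epsilon_j}$ with $j$ reversed, and
\item the vertices $(A_c,t)$ with $c>1$ and $t=\min\phi^{-1}(c)$, except for
those with $\phi^{-1}(c)=\{t\}$ and $c$ reversed.
\end{itemize}
For each $v\in R(F)$, the ridge $F\setminus\{v\}$ lies in an earlier facet. If
$v$ is of the first kind, change $\epsilon_j$. If $v$ is of the second kind,
lower $\phi(t)$ to $c-1$. This changes no $p_j$ other than $p_{c-1}$, and $c-1$
is now in the image. Moreover, $c$ leaves the image only if it is not reversed.
So the new pair is admissible.

To finish, we show that no earlier facet contains $R(F)$. Let
$F'=F(\phi',\epsilon')\ne F$ contain $R(F)$. Suppose that $\phi'(t)<\phi(t)$ for
some $t$. Take the largest such $t$, and put $c=\phi(t)$ and
$t_0=\min\phi^{-1}(c)$. Since $\phi'(t_0)\le\phi'(t)<c$, the vertex $(A_c,t_0)$
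is not in $F'$, and hence not in $R(F)$. Consequently $\phi^{-1}(c)=\{t\}$ and
$c$ is reversed for $F$. It follows that
$\epsilon'_c=\epsilon_c\not\equiv t\pmod 2$. By the choice of $t$, either $t=L$
or $\phi'(t+1)\ge\phi(t+1)>c$. Thus $c$ is not in the image of $\phi'$, and
$p_c(\phi')=t$. This contradicts the admissibility of $(\phi',\epsilon')$.

We conclude that $\phi'\ge\phi$ pointwise. So either $\phi'$ is
lexicographically larger than $\phi$, or $\phi'=\phi$ and $F'$ has strictly more
reversed indices than $F$. In both cases $F'$ comes after $F$.
\end{proof}

Given a nonempty set of primary vertices with distinct positions, read its
letters in order of position and merge equal consecutive letters. We call the
resulting word the {\em pattern} of the set.

\begin{lemma}\label{lem:T}
Let $w$ be an injective word of length $k$.
\begin{enumerate}
\item The complexes $T_u$, where $u$ ranges over the nonempty subwords of $w$,
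form an $L$-block system over the simplex $w$.
\item A nonempty set $F$ of primary vertices is a face of $T_w$ if and only if
its positions are distinct and its pattern is a subword of $w$. If also
$|F|<L-2k$, then $F\in\partial T_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k\ge2$, and let $u$ be obtained from $w$ by deleting $A_j$. A facet of
$T_u$ determines a map $\phi:[L]\to[k]$ that omits $j$, and exactly one choice
of $\epsilon_j$ extends it to a facet of $T_w$. Hence
$T_u\subseteq\partial T_w$, which gives (B2).

Now take any facet $F(\phi,\epsilon)$ of $T_w$. Replace the value $j$ of $\phi$,
if it occurs, by $j-1$ (by $2$ if $j=1$), and forget $\epsilon_j$. This does not
change $p_i$ for any $i\ne j$ outside the new image. So we obtain a facet of
$T_u$, and it contains all vertices of $F(\phi,\epsilon)$ that do not belong to
the letter $A_j$. Therefore $T_u$ is an induced subcomplex of $T_w$. By
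iteration this is true for every nonempty subword $u$. Thus (B3) holds: the
carrier of a face is the subword formed by the letters of its vertices. Together
with Lemma \ref{lem:ball}, this proves part 1.

For part 2, note that a weakly increasing map from a subset of $[L]$ to $[k]$
extends to all of $[L]$, and that every $\phi$ is part of an admissible pair.
This gives the first claim. Finally, let $F\subseteq F(\phi,\epsilon)$ with
$|F|<L-2k$. At most $2k$ positions are endpoints of the intervals
$\phi^{-1}(j)$. Hence some position $t$ not used by $F$ satisfies
$\phi(t-1)=\phi(t+1)$. Removing the vertex in position $t$ leaves a ridge that
contains $F$ and lies in only one facet.
\end{proof}

The balls $T_w$ need not form a block system over $X$. For example, the edge
$\{z_A^0,(B,1)\}$ lies in both $T_{AB}$ and $T_{BA}$ when $L\ge2$, and so it has
no carrier. Splitting removes this defect.

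\begin{proposition}\label{prop:blocks}
Let $X$ be a complex of injective words. There is an $L$-block system $(B_w)$
over $X$ whose number of non-primary vertices is independent of $L$, and such
that Lemma \ref{lem:T}(2) holds with $B_w$ in place of $T_w$.
\end{proposition}

\begin{proof}
Let $w=A_1\cdots A_k\in X$. In the block system $(T_u)_{u\le w}$, split the
vertices
\[ z_{A_1}^0,\ z_{A_1}^1,\ \ldots,\ z_{A_k}^0,\ z_{A_k}^1 \]
in this order. This is allowed: $z_A^\epsilon$ has carrier $A$ and lies in
$\partial T_A$, and by Lemma \ref{lem:split} the earlier steps preserve both
properties. Call the vertices that replace it $z^\epsilon_{A,u}$, where
$A\le u\le w$, and call the resulting blocks $B_u$.

By \eqref{eq:split}, each step computes the new block over $u$ from the blocks
over the subwords of $u$. It leaves this block unchanged if the letter in
question is not in $u$. Hence $B_u$ depends only on $u$, and not on $w$. We thus
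have a family $(B_w)_{w\in X}$. By Lemma \ref{lem:split}, it satisfies (B1),
(B2), and the assertions of Lemma \ref{lem:T}(2). It has $2\sum_kkc_k(X)$
non-primary vertices.

It remains to check (B3) over all of $X$. The carrier of a face that consists of
primary vertices is its pattern. For any other face $F$ of some $B_w$, consider
the last step that created a vertex of $F$. By Lemma \ref{lem:split}, $F$
contains a vertex $z^\epsilon_{A,u}$ such that $F\in B_u$. This vertex belongs
to $B_{w'}$ only if $u\le w'$. So $u$ is the carrier of $F$.
\end{proof}

We also need an ambient sphere in which $X$ sits without being subdivided.

\begin{lemma}\label{lem:sphere}
Every complex of injective words $X$ is a full subcomplex of a simplicial poset
$S$ such that, for some $m$, the link of each cell $\sigma$ of $S$ is a sphere
of dimension $m-\dim\sigma-1$.
\end{lemma}

\begin{proof}
Suppose that the letters of $X$ lie in $[N]$, where $N\ge2$, and that its words
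have length at most $s$. Consider the Coxeter group with generating set $[N]$ in
which the only relations say that the generators are involutions. Its elements
are the words with no two equal consecutive letters, and its Bruhat order is the
subword order \cite[Theorem 2.2.2]{BB}. Let $I$ be the open interval between the
empty word and $(12\cdots N)^{s+1}$. Then $X$ is a lower ideal of $I$. By a
theorem of Bj\"orner and Wachs \cite{BW} (see also \cite[Theorem 2.7.7]{BB}),
the order complex of $I$ is a PL sphere. Let $m$ be its dimension.

Let $S$ be the set of pairs $(u,\lambda)$, ordered componentwise, in which $u$
is a word of $X$ or the empty word, and $\lambda$ is a possibly empty chain of
elements of $I\setminus X$ that all lie above $u$. This is a simplicial poset,
and the cells $(u,\emptyset)$ form a full copy of $X$. Subdividing the first
factor of each cell $u\ast\lambda$ barycentrically turns $S$ into the order
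complex of $I$. In the same way, $\lk_S(u,\lambda)$ is subdivided by the link in
this order complex of $\mu\cup\lambda$, where $\mu$ is a maximal chain of
nonempty subwords of $u$. That link is a sphere of the required dimension.
\end{proof}

All of the ingredients are now in place.

\begin{proof}[Proof of Theorem \ref{thm:thickening}]
Take $S$ and $m$ from Lemma \ref{lem:sphere}, and let $P$ be the set of cells
$(u,\lambda)$ with $u$ nonempty. Use Lemma \ref{lem:extend} to extend the block
system of Proposition \ref{prop:blocks} over $P$, and let $W_L$ be the union of
all the blocks.

By Lemma \ref{lem:links}(2), the link in $W_L$ of a face $F$ with carrier
$\sigma$ is homeomorphic to $\lk_{B_\sigma}F\ast\lk_S\sigma$. This is a ball or
a sphere of dimension $L+m-|F|$, and it is a ball if $F\in\partial B_\sigma$.
Hence $W_L$ is a combinatorial $(L+m)$-manifold, and every face that consists of
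fewer than $L-2s$ primary vertices lies in $\partial W_L$. The map
$(u,\lambda)\mapsto(u,\emptyset)$ is an order-preserving retraction of $P$ onto
$X$ that lies below the identity, and so it is a homotopy equivalence. By Lemma
\ref{lem:links}(1), $W_L\simeq X$.

For part 1 we take $W_{d-1-m}$. For part 2 we take $\partial W$, where
$W=W_{d-m}$. By Poincar\'e--Lefschetz duality, $H_j(W,\partial W;\Z)$ is the
$(d-j)$-th cohomology of $W$ with coefficients in the orientation system. As
$W\simeq X$ and $\dim X<s$, it vanishes for $j\le d-s$. Therefore
$H_j(\partial W;\Z)\cong H_j(X;\Z)$ for $j\le d-s-1$.

We now count faces with $i$ vertices. In both manifolds $L=d-O(1)$, and the
number of non-primary vertices is bounded. So only $O(d^{i-1})$ such faces
contain a non-primary vertex. Any other face is specified by $i$ positions, a
pattern in $X$ of some length $k$, and a division of the positions into $k$
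nonempty consecutive groups. Hence
\[
f_{i-1}=\Big(\sum_{k=1}^i\binom{i-1}{k-1}c_k(X)\Big)\frac{d^i}{i!}+O(d^{i-1}).
\]
Substituting in the definition of $h_i$, we find that the coefficient of
$d^i/i!$ in $h_i$ is
\[
(-1)^i+\sum_{k=1}^ic_k(X)\sum_{j=1}^i(-1)^{i-j}\binom ij\binom{j-1}{k-1}.
\]
The polynomial $j\mapsto\binom{j-1}{k-1}$ has degree less than $i$, so its
$i$-th difference vanishes. Its value at $j=0$ is $(-1)^{k-1}$. Thus the inner
sum equals $(-1)^{i-k}$, and \eqref{eq:h} follows.
\end{proof}

\section{Applications: a converse to the Macaulay-type inequalities}

Our main result says that the necessary conditions \eqref{eq:necessary} become
sufficient when the term $i+1$ is replaced by $-(2r+5)d$.

\begin{theorem}\label{thm:main}
For all $r\ge1$ and $K>0$, there is a number $d_0$ such that the following holds
for every $d\ge d_0$. Let $a_1,\ldots,a_{r+1}$ and $b_1,\ldots,b_r$ be
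nonnegative integers with $a_1\le Kd$, and put $a_{r+2}=b_{r+1}=0$. Assume that
\begin{equation}\label{eq:sufficient}
\left\|a_{i+1}+\binom d{i+1}b_i\right\|_{i+1}\le\|a_i\|_i-(2r+5)d
\qquad\mbox{for }1\le i\le r+1.
\end{equation}
Then there is a connected combinatorial $(d-1)$-manifold $\Delta$ with
\[
h''_i(\Delta)=a_i\quad(1\le i\le r+1)\qquad\mbox{and}\qquad
H_i(\Delta;\Z)\cong\Z^{b_i}\quad(1\le i\le r).
\]
It can be chosen to be closed, and it can be chosen to have nonempty boundary.
\end{theorem}

We first solve the corresponding problem for words. The complexes we use are
modeled on the near-cones of Bj\"orner and Kalai \cite{BjK}. From now on,
$b_0=0$.

\begin{lemma}\label{lem:nearcone}
Let $\alpha_1,\ldots,\alpha_{r+1}$ and $b_1,\ldots,b_r$ be nonnegative integers.
Put
\[ m_i=\big\lceil(\alpha_i+b_{i-1})^{1/i}\big\rceil+i-1, \]
and assume that $m_{i+1}^i\le\alpha_i$ for $1\le i\le r$. Then for all large $d$
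there are connected combinatorial $(d-1)$-manifolds, one closed and one with
nonempty boundary, that satisfy $H_i\cong\Z^{b_i}$ for $1\le i\le r$ and
\[ h''_i=\alpha_i\,\frac{d^i}{i!}+O(d^{i-1})\qquad\mbox{for }1\le i\le r+1. \]
\end{lemma}

\begin{proof}
There are at least $(m_i-i+1)^i\ge\alpha_i+b_{i-1}$ injective words of length
$i$ in the alphabet $[m_i]$. For $i\le r$ we have
$m_{i+1}\le\alpha_i^{1/i}\le m_i$, and at most $\alpha_i$ of these words use
only letters from $[m_{i+1}]$. We can therefore choose disjoint sets $Y_i$ and
$E_i$ of injective words of length $i$ in $[m_i]$ such that $|Y_i|=\alpha_i$,
$|E_i|=b_{i-1}$, and, for $i\le r$, the set $Y_i$ contains all injective words
of length $i$ in $[m_{i+1}]$. Let $Y=\bigcup_iY_i$ and $E=\bigcup_iE_i$. Every
proper nonempty subword of a word in $Y\cup E$ lies in $Y$.

Take a new letter $0$, and let
\[ X=\{0\}\cup Y\cup\{0u\mid u\in Y\}\cup E. \]
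This is a complex of injective words. The subcomplex $X\setminus E$ is a cone,
and it contains the boundary of every cell of $E$. Hence $X$ is homotopy
equivalent to a wedge of spheres, with $b_i$ spheres of dimension $i$. Setting
$\alpha_0=1$, we have $c_k(X)=\alpha_k+\alpha_{k-1}+b_{k-1}$ for
$1\le k\le r+1$, and so
\[
\sum_{k=0}^i(-1)^{i-k}c_k(X)=\alpha_i+\sum_{k=1}^i(-1)^{i-k}b_{k-1}.
\]
The lemma now follows from Theorem \ref{thm:thickening} and the definition of
$h''_i$.
\end{proof}

To pass from approximate to exact face numbers, we aim slightly low and let a
Billera--Lee polytope make up the difference.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $t_i=i!\,a_i/d^i$ and $\theta_i=i!\binom di/d^i$. Dividing
\eqref{eq:sufficient} by $d$ gives
\[ (t_{i+1}+\theta_{i+1}b_i)^{1/(i+1)}\le t_i^{1/i}-(2r+5). \]
Hence $2r+5\le t_i^{1/i}\le K$ for $1\le i\le r+1$. Since $\theta_{i+1}\to1$ as
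$d\to\infty$, we may choose $d_0$ so large that $b_i\le2K^{i+1}$ and
\begin{equation}\label{eq:t}
(t_{i+1}+b_i)^{1/(i+1)}\le t_i^{1/i}-(2r+4)\qquad\mbox{for }1\le i\le r.
\end{equation}

Let $\alpha_i=\lfloor t_i\rfloor-(r+2)$. Then $\alpha_i\ge0$, and
$\delta_i:=t_i-\alpha_i$ satisfies $r+2\le\delta_i<r+3$. By \eqref{eq:t} and the
subadditivity of the $i$-th root, the numbers $m_i$ of Lemma
\ref{lem:nearcone} satisfy
\[
m_{i+1}\le(t_{i+1}+b_i)^{1/(i+1)}+r+1\le t_i^{1/i}-(r+3)\le\alpha_i^{1/i}.
\]
So that lemma applies. Let $\Delta_0$ be the manifold it provides, closed or
with boundary as desired. For given $r$ and $K$, only finitely many sequences
$(\alpha_i)$ and $(b_i)$ can occur. Hence all implied constants, and all lower
bounds on $d$, depend only on $r$ and $K$.

Let $e_0=1$. For $1\le i\le r+1$, let $e_i=a_i-h''_i(\Delta_0)$ and
$g_i=e_i-e_{i-1}$. Then $g_i=\delta_id^i/i!+O(d^{i-1})$, which is positive for
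large $d$. For $1\le i\le r$ we have $(1+\frac1{r+2})^i<3\le r+2$, so we can fix
a number $\lambda_i$ with
\[ (r+3)^{1/(i+1)}<\lambda_i<(r+2)^{1/i}. \]
With $q=\lceil\lambda_id\rceil$ and $d$ large, it follows that
$g_i\ge\binom{q+i-1}{i}$ and $g_{i+1}\le\binom{q+i}{i+1}$. Thus
$(1,g_1,\ldots,g_{r+1},0,\ldots,0)$ is an $M$-vector. By Theorem
\ref{thm:known}(1), there is a simplicial $d$-polytope whose boundary $\Sigma$
has $h_i(\Sigma)=e_i$ for $i\le r+1$.

Let $\Delta$ be the connected sum of $\Delta_0$ and $\Sigma$ along a facet. This
operation replaces one facet of $\Delta_0$ by a ball with the same boundary, so
$\Delta$ is PL homeomorphic to $\Delta_0$. Furthermore,
$h_i(\Delta)=h_i(\Delta_0)+h_i(\Sigma)$ for $0<i<d$. Hence
$h''_i(\Delta)=h''_i(\Delta_0)+e_i=a_i$ for $1\le i\le r+1$.
\end{proof}

\section{Applications: sharpness of K\"uhnel-type bounds}

We turn to the number of vertices. For a sequence
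$\mathbf b=(b_1,\ldots,b_r)$ of nonnegative integers, let $n(d,\mathbf b)$ be
the least number of vertices of a connected closed combinatorial
$(d-1)$-manifold with $\tb_i=b_i$ for $1\le i\le r$. Define
\[
\rho_{r+1}=0,\qquad \rho_i=\big(b_i+\rho_{i+1}^{\,i+1}\big)^{1/(i+1)}
\quad(1\le i\le r),\qquad \rho(\mathbf b)=\rho_1.
\]
For instance, $\rho(b_1,b_2)=(b_1+b_2^{2/3})^{1/2}$ and
$\rho(0,\ldots,0,b)=b^{1/(r+1)}$.

\begin{theorem}\label{thm:vertices}
Fix $\mathbf b=(b_1,\ldots,b_r)$. Over any field, as $d\to\infty$,
\[
\big(\rho(\mathbf b)+1\big)d-O(1)\le n(d,\mathbf b)\le
\left(\rho(\mathbf b)+\binom{r+2}2\right)d+O(1).
\]
If $b_1=\cdots=b_{r-1}=0$, then $\binom{r+2}2$ can be replaced by $r+2$. The
same bounds hold for manifolds with nonempty boundary.
\end{theorem}

\begin{proof}
Starting from $h''_{r+1}\ge0$ and applying \eqref{eq:necessary} for
$i=r,\ldots,1$, we obtain $\|h''_i\|_i\ge\rho_id-O(1)$. Since $h''_1=f_0-d$,
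this is the lower bound.

For the upper bound, apply Lemma \ref{lem:nearcone} with $\alpha_{r+1}=0$ and,
recursively, $\alpha_i=m_{i+1}^i$. Then
$\alpha_i^{1/i}\le(\alpha_{i+1}+b_i)^{1/(i+1)}+i+1$. The function
$x\mapsto(x^{i+1}+b_i)^{1/(i+1)}$ is increasing and $1$-Lipschitz for $x\ge0$,
so downward induction gives
\[ \alpha_i^{1/i}\le\rho_i+\sum_{j=i}^r(j+1). \]
The resulting manifolds have $(\alpha_1+1)d+O(1)$ vertices, and
$\alpha_1+1\le\rho_1+\binom{r+2}2$.

Finally, let $\mathbf b=(0,\ldots,0,b)$ and $m=\lceil b^{1/(r+1)}\rceil+r$. Form
$X$ as in the proof of Lemma \ref{lem:nearcone}, but let $Y$ consist of all
injective words of length at most $r$ in $[m]$, and let $E$ consist of any $b$
injective words of length $r+1$ in $[m]$. Then $X$ is homotopy equivalent to a
wedge of $b$ spheres of dimension $r$, and it has $m+1\le b^{1/(r+1)}+r+2$
letters. Theorem \ref{thm:thickening} completes the proof.
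\end{proof}

It follows that in no degree can K\"uhnel's bound \eqref{eq:Kuhnel} be improved
by a constant factor independent of $d$. The same is true of the bound
$\binom d{r+1}\tb_r\le\binom{n-d+r}{r+1}$ for manifolds with boundary
\cite[Corollary 6.2]{NS-bdry}.

\begin{corollary}\label{cor:sharp}
Let $r\ge1$ and $\varepsilon>0$. For all sufficiently large $d$, there is a
connected closed combinatorial $(d-1)$-manifold whose number of vertices $n$
satisfies
\[ \binom{d+1}{r+1}\tb_r\ge(1-\varepsilon)\binom{n-d-1+r}{r+1}, \]
and there is a connected combinatorial $(d-1)$-manifold with boundary that
satisfies
\[ \binom{d}{r+1}\tb_r\ge(1-\varepsilon)\binom{n-d+r}{r+1}. \]
Both have $\tb_r=b$, where $b$ is any fixed integer that is large enough in
terms of $r$ and $\varepsilon$. For $r\ge2$, both are orientable.
\end{corollary}

\begin{proof}
Use the manifolds from the last paragraph of the preceding proof. In both
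inequalities, as $d\to\infty$, the ratio of the left-hand side to the binomial
coefficient on the right has lower limit at least
$b/(b^{1/(r+1)}+r+1)^{r+1}$. This exceeds $1-\varepsilon$ when $b$ is large. If
$r\ge2$, then the first integral homology vanishes, which implies orientability.
\end{proof}

We end with two questions that our methods do not answer. The hypothesis
$a_1\le Kd$ enters Theorem \ref{thm:main} because Proposition \ref{prop:blocks}
and Lemma \ref{lem:extend} spend new vertices on every cell of the base.

\begin{problem}
Does Theorem \ref{thm:main} hold, possibly with a larger margin depending only
on $r$ and $d$, without any upper bound on $a_1$?
\end{problem}

The words of Klee and Novik may return to a letter, whereas ours may not. An
extension of Proposition \ref{prop:blocks} to words with repeated letters would
be a natural approach to the following question. For $N=2$ their construction
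gives a positive answer.

\begin{problem}
Let $\mathbf b=(0,\ldots,0,(N-1)^{r+1})$. Is $n(d,\mathbf b)=Nd+O(1)$ as
$d\to\infty$?
\end{problem}

\end{document}
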